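\documentclass[pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\T}{\mathcal T}
\begin{document}

\title{Convergent quantum master equation for the multiphonon up-pumping model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A time-local master equation is derived for the molecular vibrations of a shocked energetic material, without the mean-field, rotating-wave or Born--Markov approximations. The phonons may be in any Gaussian state, and each vibration retains finitely many levels. Below an explicit coupling threshold, the series for the generator converges geometrically and uniformly in time. The equation is exact when the phonon correlations decay exponentially, and otherwise its residual is bounded by their long-time tail. The closest earlier all-order bounds require a Gaussian force and are only asymptotic. We also obtain a Lindblad equation with an explicit error bound, whose order in the coupling cannot be improved using only the mean and covariance of the force. The resulting dissipation rates correct those of the mean-field theory. A shock of finite energy acts as a transient drive, whose strength is not determined by the phonon occupations.
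\end{abstract}

\maketitle

\section{Introduction}

In the multiphonon up-pumping picture~\cite{dlott,tokmakoff}, a shock first deposits its energy in the lattice phonons of a molecular crystal. Pairs of phonons then excite the lowest molecular vibrations, called doorway modes, and anharmonic couplings carry the energy on to the modes that break bonds. The transfer is usually described by kinetic equations for populations or temperatures~\cite{dlott,tokmakoff,hooper}.

Cheng, Yang, Li and Li~\cite{cheng} recently formulated the process as an open quantum system. They linearized the two-phonon coupling about the shock-induced mean field and applied the Born--Markov and rotating-wave approximations. This gave a master equation in which the shock both drives and damps each doorway mode.

However, the accuracy of that equation is unknown. Linearization removes the decay of a vibration into two phonons, so the rates vanish in an unshocked crystal. The remaining force is treated as stationary although the mean field oscillates, and the rates can then become negative. The underlying difficulty is that the two-phonon force is neither stationary nor Gaussian, even when the phonon state is Gaussian.

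For forces that obey Wick's theorem, much is known. Lindblad equations with error bounds were derived in Refs.~\cite{mozgunov,nathan,scandi}; see Refs.~\cite{ikeuchi,pei} for recent refinements. Agerskov and Nathan~\cite{agerskov} treated all orders and allowed nonstationary Gaussian baths. Their expansion is asymptotic, with a relative residual of order $\exp(-2/\sqrt{\Gamma_G\tau_G})$, where $\Gamma_G$ is the interaction rate and $\tau_G$ the correlation time. Extensions to non-Gaussian or quadratic coupling are anticipated in remarks in Refs.~\cite{mozgunov,deroeck}. For nonlinear coupling there are perturbative influence functionals~\cite{hu}, diagram resummations for dephasing~\cite{makhlin,muljarov}, and exact hierarchies on an enlarged space~\cite{su,zhu}. We know of no closed master equation for this coupling with an explicit error bound at every order.

In this paper we derive one for the full Hamiltonian of Ref.~\cite{cheng}. We eliminate the phonons exactly and prove that the resulting time-local generator has a convergent expansion, uniformly in time. The same argument improves the weak-coupling bound of Ref.~\cite{agerskov} for Gaussian baths. We then extract a Lindblad equation, bound its error, and show that the order of this error is optimal.

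Section~\ref{sec:H} introduces the model and states the master equations. Section~\ref{sec:A} works out the rates and the drive, and Sec.~\ref{sec:D} discusses the range of validity. The proofs are in the appendices.

\section{Hamiltonian and exact reduced dynamics}
\label{sec:H}

With $\hbar=1$, the Hamiltonian of Ref.~\cite{cheng} is
\begin{equation}
\hat H=\sum_j\omega_j\hat a_j^\dagger\hat a_j+\hat H_V+\sum_{ijk}g_{ijk}\hat q_i\hat q_j\hat Q_k,\qquad
\hat H_V=\sum_k\Omega_k\hat b_k^\dagger\hat b_k+\sum_{ijk}g'_{ijk}\hat Q_i\hat Q_j\hat Q_k .
\end{equation}
Here $\hat q_j=(\hat a_j+\hat a_j^\dagger)/\sqrt2$ and $\hat Q_k=(\hat b_k+\hat b_k^\dagger)/\sqrt2$ are the phonon and vibrational coordinates, and $g_{ijk}=g_{jik}$ is real. A cubic potential has no lower bound, so we keep the lowest $D$ levels of each vibration, as any calculation in the occupation-number basis does. The phonon levels are not truncated. The theorems below hold for any Hermitian $\hat H_V$.

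The initial state is $\rho(0)\otimes\rho_E$, with $\rho(0)$ arbitrary and $\rho_E$ Gaussian. This includes the displaced thermal state of Ref.~\cite{cheng}, with $\langle\hat a_j\rangle=\alpha_j$, as well as nonthermal occupations and squeezing.

A real quadratic form is a signed sum of squares, so we may write
\begin{equation}
\sum_{ijk}g_{ijk}\hat q_i\hat q_j\hat Q_k=\sum_a\hat X_a\hat\phi_a^2,\qquad \hat\phi_a=\sum_j\psi_{aj}\hat q_j ,
\label{squares}
\end{equation}
with real $\psi_{aj}$ and each $\hat X_a$ a real multiple of one $\hat Q_k$. Any such decomposition may be used. Under the free phonon motion, $\hat\phi_a(s)=m_a(s)+\hat\xi_a(s)$ has mean $m_a(s)$ and covariance $C_{ab}(s,u)=\langle\hat\xi_a(s)\hat\xi_b(u)\rangle$. We put the mean force into the system Hamiltonian,
\begin{equation}
\hat H_S(t)=\hat H_V+\sum_kE_k(t)\hat Q_k,\qquad E_k(t)=\sum_{ij}g_{ijk}\langle\hat q_i(t)\hat q_j(t)\rangle ,
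\end{equation}
and work in the interaction picture of $\hat H_S(t)$ and the free phonons. The drive and the vibration-vibration coupling are thus kept to all orders. The remaining interaction is $\hat V=\sum_a\hat X_a\hat B_a$, where $\hat B_a=\hat\phi_a^2-\langle\hat\phi_a^2\rangle$ has covariance
\begin{equation}
K_{ab}(s,u)=4m_a(s)m_b(u)C_{ab}(s,u)+2C_{ab}(s,u)^2 .
\label{K}
\end{equation}

All times lie in an interval $[0,t_f]$. Let $w_a=\|\hat X_a\|$, $w=\sum_aw_a$, $m=\sup|m_a(s)|$ and $\sigma^2=\sup C_{aa}(s,s)$, and define
\begin{equation}
\epsilon=4\sup_{a,s}\sum_bw_b\int_0^{t_f}du\,|C_{ab}(s,u)|,\qquad J=2w(2m^2+\sigma^2),\qquad\Gamma=\epsilon J .
\label{const}
\end{equation}
The number $\epsilon$ is of first order in $g$ and does not depend on the coherent amplitudes. The rate $\Gamma$ is of second order. The theorems hold for a finite crystal, and for any continuum limit in which $m_a$ and $C_{ab}$ converge uniformly on bounded time intervals. In that limit one may take $t_f=\infty$ if the constants stay finite.

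To describe the reduced state $\rho(t)$ we use a contour that runs from $0$ to $t$ (branch $+$) and back (branch $-$). Its points are $x=(a,s,\pm)$, and $\int dx=\sum_a\sum_\pm(\pm)\int_0^tds$. The symmetric kernel $C_{xy}$ is the covariance with the point farther along the contour placed on the left.

To each point we attach a commuting symbol $X_x$. A monomial $X_{x_1}\cdots X_{x_n}$ has norm $w_{a_1}\cdots w_{a_n}$. For a sum or integral $P$ of monomials, $\|P\|$ is the sum or integral of these norms times the moduli of the coefficients. The $P$ of finite norm form a commutative Banach algebra. The superoperator $\T[P]$ lets each $X_{(a,s,+)}$ multiply by $\hat X_a(s)$ from the left and each $X_{(a,s,-)}$ from the right, earlier times acting first. Equal times are ordered by any fixed rule. We write $\|\cdot\|_1$ for the trace norm and give superoperators the induced norm, so that $\|\T[P]\|\le\|P\|$.

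\begin{theorem}\label{t1}
If $\epsilon<1$, then $\rho(t)=\T[e^{\Phi(t)}]\rho(0)$, where $\Phi=\sum_{n\ge2}\Phi_n$ converges in norm and
\begin{equation}
\Phi_n=\frac{(-2i)^n}{2}\int dx_1\cdots dx_n\,X_{x_1}\cdots X_{x_n}\,C_{x_1x_2}\cdots C_{x_{n-1}x_n}\Big(m_{x_1}m_{x_n}+\frac1nC_{x_nx_1}\Big).
\label{Phi}
\end{equation}
Stopping the sum at $n=N$ changes $\rho(t)$ in trace norm by at most $\exp[\Gamma t\,\epsilon^{N-1}/(2-2\epsilon)]-1$.
\end{theorem}

The proof is in Appendix~\ref{app:A}. The two terms of Eq.~(\ref{Phi}) are chain and ring diagrams, familiar from the theory of dephasing~\cite{makhlin,muljarov}. The truncation estimate follows the idea of the Gaussian bounds in Refs.~\cite{mascherpa,liu}. The mean-field approximation keeps only the chain with $n=2$. The longer chains are also proportional to $m^2$, so a large shock amplitude does not make them negligible. Their relative size is controlled by $\epsilon$.

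We now turn Theorem~\ref{t1} into a closed equation. Choose a rate $\nu>0$ and a memory cutoff $\ell\in(0,\infty]$. Let $\Phi'_n$ be Eq.~(\ref{Phi}) with $C_{ab}(s,u)$ set to zero for $|s-u|>\ell$. Define
\begin{equation}
\T\Big[\exp\sum_{n\ge2}\lambda^n\Phi'_n(t)\Big]=1+\sum_{n\ge2}\lambda^n\Lambda_n(t),\qquad
\mathcal G_n=\dot\Lambda_n-\sum_{p=2}^{n-2}\mathcal G_p\Lambda_{n-p}.
\label{rec}
\end{equation}
These are the time-convolutionless coefficients~\cite{breuer} of the cut-off functional. Each is a finite sum of time integrals. Their size is governed by
\begin{align}
\epsilon_\nu&=4\sup_{a,s}\sum_bw_b\int_{|s-u|\le\ell}du\,|C_{ab}(s,u)|\,e^{\nu|s-u|},\qquad
\eta=3\max\big\{\epsilon_\nu,\sqrt{J\epsilon_\nu/\nu}\big\},\notag\\
\epsilon_{\rm tail}&=4\sup_{a,s}\sum_bw_b\int_{|s-u|>\ell}du\,|C_{ab}(s,u)| .
\end{align}

\begin{theorem}\label{t2}
If $\epsilon\le1/3$ and $\eta<1$, then $\|\mathcal G_n(t)\|\le4J\epsilon_\nu\eta^{n-2}$. For every initial state $\rho(0)$, every $t\le t_f$ and every $2\le N\le\infty$, the exact state obeys
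\begin{equation}
\dot\rho(t)=\sum_{n=2}^N\mathcal G_n(t)\rho(t)+R_N(t),\qquad
\|R_N(t)\|_1\le\frac{4J\epsilon_\nu\,\eta^{N-1}}{1-\eta}+11J\epsilon_{\rm tail}.
\label{main}
\end{equation}
\end{theorem}

This is our main result (see Appendix~\ref{app:B} for the proof). If the correlations decay exponentially, as for lifetime-broadened phonons, take $\ell=\infty$ and $\nu$ below the decay rate. Then $\epsilon_{\rm tail}=0$ and $\eta$ is proportional to $g$. Below a threshold independent of $t_f$, Eq.~(\ref{main}) with $N=\infty$ is therefore exact. The coherent amplitude enters the hypotheses only through $J\epsilon_\nu/\nu$, so the drive may be much larger than $\nu$.

A spectrum that ends strictly at the Debye frequency $\omega_D$ cannot give exponential decay. In that case take $\ell=1/\nu=1/(100\Gamma)$. Since $\epsilon_\nu\le e\epsilon$, we have $\eta<1/2$ whenever $\epsilon\le1/17$. The only residual left at $N=\infty$ comes from correlations that survive for longer than $1/(100\Gamma)$. If $C_{ab}$ decays faster than every power of time, uniformly in $a$ and $b$, this residual is smaller than every power of $g$.

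The proof also applies to linear coupling to a Gaussian bath, where $\Phi$ has only a quadratic term. Reference~\cite{agerskov} assumes that the $i$th normalized moment of the absolute correlation function is below $i!\,\tau_G^i$ for $i\le p=\lceil2/\sqrt{\Gamma_G\tau_G}\rceil$. Under the same assumption we obtain
\begin{equation}
\frac{\|R_\infty\|_1}{\Gamma_G}\le2\,p!\,(4e\Gamma_G\tau_G)^p=\exp\Big[-\frac{\ln(1/\Gamma_G\tau_G)-O(1)}{\sqrt{\Gamma_G\tau_G}}\Big]
\label{gauss}
\end{equation}
as $\Gamma_G\tau_G\to0$. The constant $2$ in their exponent is replaced by a diverging logarithm. For exponential decay and weak enough coupling, the residual is zero.

The generator in Eq.~(\ref{main}) need not have Lindblad form. To obtain that form we use coarse graining~\cite{schaller,mozgunov} over the window $I_t=[\max(0,t-\Delta),t]$, with $\Delta>0$. Let $\rho_L(0)=\rho(0)$ and
\begin{align}
\dot\rho_L&=\mathcal L(t)\rho_L=-i[\hat H_{LS},\rho_L]+\frac1\Delta\sum_{ab}\iint_{I_t^2}ds\,du\,K_{ab}(s,u)\Big(\hat X_b(u)\rho_L\hat X_a(s)-\tfrac12\{\hat X_a(s)\hat X_b(u),\rho_L\}\Big),\notag\\
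\hat H_{LS}&=\frac1{2i\Delta}\sum_{ab}\iint_{I_t^2}ds\,du\,\mathrm{sgn}(s-u)K_{ab}(s,u)\hat X_a(s)\hat X_b(u).
\label{lind}
\end{align}
Since $K$ is a covariance, this evolution is completely positive for every shock. Put $\kappa(s,u)=4\sum_{ab}w_aw_b|K_{ab}(s,u)|$ and
\begin{equation}
\chi(\Delta)=\frac1\Gamma\sup_s\int_0^sdu\,\kappa(s,u)\min\Big\{1,\frac{s-u}\Delta\Big\},\qquad
\tau=\frac1\Gamma\sup_s\int_0^sdu\,\kappa(s,u)(s-u).
\end{equation}

\begin{theorem}\label{t3}
If $\epsilon\le1/3$, then
\begin{equation}
\|\rho(t)-\rho_L(t)\|_1\le\tfrac12\Gamma\Delta+\Gamma t\,[\,3\epsilon+\chi(\Delta)+3\Gamma\Delta\,].
\label{lindbound}
\end{equation}
If $\tau<\infty$, the choice $\Delta=\sqrt{\tau/\Gamma}$ gives the bound $\frac12\sqrt{\Gamma\tau}+\Gamma t(3\epsilon+4\sqrt{\Gamma\tau})$. If the propagator of Eq.~(\ref{lind}) from $s$ to $t$ has norm at most $Ae^{-(t-s)/t_r}$ on traceless Hermitian operators, then $t$ may be replaced by $At_r$ in both bounds.
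\end{theorem}

The proof is in Appendix~\ref{app:C}.

\section{Analytical results}
\label{sec:A}

We first compare the rates with those of Ref.~\cite{cheng}. Take a displaced phonon state with incoherent occupations $n_j$, and set $F_{jk}(s)=2\sum_ig_{ijk}\langle\hat q_i(s)\rangle$. By Eq.~(\ref{K}), the force on $\hat Q_k$ has covariance
\begin{equation}
K_k(s,u)=\sum_jF_{jk}(s)F_{jk}(u)c_j(s-u)+2\sum_{ij}g_{ijk}^2c_i(s-u)c_j(s-u),
\end{equation}
where $c_j(t)=\frac12[(n_j+1)e^{-i\omega_jt}+n_je^{i\omega_jt}]$. For this comparison only, let $\hat Q_k(s)$ oscillate freely within the window. The coefficient of $\hat b_k\rho_L\hat b_k^\dagger$ in Eq.~(\ref{lind}) is then $(2\Delta)^{-1}\iint K_k(s,u)e^{i\Omega_k(s-u)}ds\,du$, that is,
\begin{equation}
\gamma_k(t)=\gamma_k^{(0)}+\frac1{4\Delta}\sum_j\Big[(n_j+1)|\tilde F_{jk}(\Omega_k-\omega_j)|^2+n_j|\tilde F_{jk}(\Omega_k+\omega_j)|^2\Big],
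\label{rate}
\end{equation}
with $\tilde F_{jk}(\omega)=\int_{I_t}F_{jk}(s)e^{i\omega s}ds$. The term $\gamma_k^{(0)}\ge0$ comes from the second part of $K_k$. In the continuum notation of Ref.~\cite{cheng}, $\sum_j\to\int d\omega\,S(\omega)$ and $g_{ijk}\to G_k(\omega,\omega')$. For $\omega_D<\Omega_k<2\omega_D$ and a long window,
\begin{equation}
\gamma_k^{(0)}\to\frac\pi2\int d\omega\,G_k(\omega,\bar\omega)^2S(\omega)S(\bar\omega)[n(\omega)+1][n(\bar\omega)+1],\qquad\bar\omega=\Omega_k-\omega .
\end{equation}
This recovers the known two-phonon golden-rule rate~\cite{klemens}. The upward rate $\tilde\gamma_k$ follows by exchanging every $n$ with $n+1$.

In Ref.~\cite{cheng} the rate is instead
\begin{equation}
\pi\iint d\omega\,d\omega'\,G_k(\omega,\bar\omega)G_k(\omega,\omega')S(\omega)S(\omega')q(\bar\omega)q(\omega')[n(\omega)+1],
\label{old}
\end{equation}
where $q(\omega)$ is the initial mean displacement. It omits $\gamma_k^{(0)}$, and it uses $F_{jk}(s-u)F_{jk}(0)$ in place of $F_{jk}(s)F_{jk}(u)$. For constant $G_k$, Eq.~(\ref{old}) is the product of $\int Sq\,d\omega$ and an integral that involves $q$ only on $[\Omega_k-\omega_D,\omega_D]$. Changing $q$ below that interval can therefore make it negative. Equation~(\ref{rate}) is always nonnegative.

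The Lorentzian coupling of Ref.~\cite{cheng} has the form (\ref{squares}), because
\begin{equation}
\frac{\gamma d^2}{(\Omega_k-\omega-\omega')^2+d^2}=\gamma d\int_0^\infty dv\,e^{-vd}\cos[v(\omega+\omega'-\Omega_k)].
\end{equation}
Treating the integral as a limit of finite sums, we take $\psi_a(\omega)$ to be the cosine or sine of $v(\omega-\Omega_k/2)$. This gives $w=2\gamma\sum_k\|\hat Q_k\|$. Each product $\psi_a\psi_b$ is a sum of four exponentials with coefficients of modulus $1/4$, and each exponential only shifts the time argument of $C_{ab}$. Hence
\begin{equation}
\epsilon\le2w\int_{-\infty}^\infty dt\,\Big(\Big|\int d\omega\,S(n+1)e^{-i\omega t}\Big|+\Big|\int d\omega\,Sn\,e^{i\omega t}\Big|\Big).
\label{lor}
\end{equation}
The integral is finite, for example, for the $t^{-3/2}$ decay produced by square-root band edges. It does not depend on $d$. At small $\gamma$, Theorem~\ref{t1} therefore covers arbitrarily narrow couplings, whose memory time $1/d$ may exceed the relaxation time.

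Next we bound the dissipation added by the shock. Let $\rho^\circ(t)$ be the exact state for the same drive $E_k(t)$ but the undisplaced fluctuating force $\hat\xi_a^2-\langle\hat\xi_a^2\rangle$. Appendix~\ref{app:A} shows that, for $\epsilon<1$ and all $t\le t_f$,
\begin{equation}
\|\rho(t)-\rho^\circ(t)\|_1\le\exp\Big(\frac{2\epsilon\mathcal E}{1-\epsilon}\Big)-1,\qquad\mathcal E=\sum_aw_a\int_0^{t_f}ds\,m_a(s)^2 .
\label{pulse}
\end{equation}
A bounded profile $\alpha(\omega)$, as used in Ref.~\cite{cheng}, describes a wave packet of finite energy. If $|\psi_a|\le1$, Plancherel's theorem gives $\mathcal E\le2\pi w\int S^2|\alpha|^2d\omega$, even for $t_f=\infty$. Thus a shock with $\mathcal E$ of order one can drive the vibrations strongly, while all its other effects remain $O(\epsilon)$ forever. It cannot produce a permanent damping rate.

For $\omega_D<\Omega_k<2\omega_D$, the resonant Fourier component of the whole coherent pulse is
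\begin{equation}
\tilde E_k=\pi\int d\omega\,G_k(\omega,\bar\omega)S(\omega)S(\bar\omega)\alpha(\omega)\alpha(\bar\omega).
\label{kick}
\end{equation}
It gives $|\tilde E_k|^2/2$ quanta to an undamped harmonic mode of zero initial mean amplitude. Let $G_k\ge0$ and fix the occupations $|\alpha(\omega)|^2$. By the triangle inequality, $|\tilde E_k|$ is largest for $\alpha=|\alpha|$.

Every smaller value also occurs. Let $p(\omega)$ be the fraction of the maximal integral that comes from frequencies within $|\omega-\Omega_k/2|$ of $\Omega_k/2$. The phase $\arg\alpha(\omega)=\pi\vartheta p(\omega)$ multiplies the maximum by $\int_0^1e^{2\pi i\vartheta p}dp$, whose modulus falls from $1$ to $0$ as $\vartheta$ goes from $0$ to $1$. This is the phonon version of the dark pulses of two-photon absorption~\cite{meshulach}. The occupations, from which Ref.~\cite{cheng} proposes to predict sensitivity, therefore fix only a sharp upper bound on the drive.

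Finally, we show that the order of the error in Theorem~\ref{t3} is optimal. Take two levels with $\hat H_S=0$, one coupling $\hat X=\pm w\,\mathrm{diag}(1,-1)$, and $m=0$. Let $C(s,u)=\sigma^2e^{-|s-u|/\tau_0}$, which is a high-temperature limit of phonon covariances. Both signs give the same $\hat H_S$ and the same $K\hat X\otimes\hat X$. Here
\begin{equation}
\epsilon=8w\sigma^2\tau_0,\qquad\Gamma\tau_0=\epsilon^2/4,\qquad\Gamma\tau=\epsilon^2/32 .
\end{equation}
On the off-diagonal element of $\rho$, Eq.~(\ref{Phi}) reduces to $\Phi_n=(\mp4iw)^n\,\mathrm{Tr}\,C^n/(2n)$, with $C$ an integral operator on $[0,t]$. Up to relative corrections $O(\tau_0/t)$, one has $\mathrm{Tr}\,C^2=\sigma^4\tau_0t$ and $\mathrm{Tr}\,C^3=\frac32\sigma^6\tau_0^2t$. Starting from $\rho_{12}=1/2$, we find at $t=1/\Gamma$
\begin{equation}
\rho_{12}=\tfrac12\exp[-\tfrac14\pm\tfrac i8\epsilon+O(\epsilon^2)].
\end{equation}
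The two exact states differ in trace norm by $e^{-1/4}\epsilon/4+O(\epsilon^2)$. Any equation built only from $\hat H_S$ and the covariance of the interaction predicts one state for both signs. It errs by at least $e^{-1/4}\epsilon/8-O(\epsilon^2)$ for one of them, while Theorem~\ref{t3} guarantees an error below $4\epsilon$. Higher-order accuracy requires the terms with $n\ge3$.

\section{Discussion and conclusion}
\label{sec:D}

We have obtained a time-local master equation for multiphonon up-pumping whose expansion converges, together with a Lindblad approximation of optimal order. The coherent drive identified in Ref.~\cite{cheng} survives in the exact theory. The dissipation changes: it contains the two-phonon decay of the unshocked crystal and a nonnegative contribution that follows the coherent field in time.

The conditions on the coupling are sufficient, and the constants are not optimized. Since $w$ grows with the number of doorway modes and as $\sqrt D$, the admissible coupling shrinks when more modes or levels are kept. For the numerical parameters of Ref.~\cite{cheng}, the right side of Eq.~(\ref{lor}) exceeds one, so our bounds do not cover those simulations. The phonons are harmonic, and their mutual scattering can enter only through a broadened covariance.

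Equation~(\ref{lind}) can be unraveled into quantum trajectories, and the $N=2$ truncation in Theorem~\ref{t1} is a Gaussian influence functional accessible to standard non-Markovian solvers. Replacing $w$ by a measure of the levels actually populated remains an open problem.

\appendix

\section{Elimination of the phonons beyond the mean-field approximation}
\label{app:A}

We begin with a finite crystal. Let $\hat U$ be the propagator of $\lambda\hat V$, with $0\le\lambda\le1$. For a product $F$ of factors $X_x$ and $\phi_x$, let $\av F_\lambda$ be $\mathrm{Tr}_E[\hat U(t)\,\rho(0)\otimes\rho_E\,\hat U^\dagger(t)]$ with the corresponding operators inserted at their times. Points on branch $+$ go into $\hat U$ and points on branch $-$ into $\hat U^\dagger$. Unitarity gives
\begin{equation}
\|\av P_\lambda\|_1\le\|P\|,\qquad\av P_0=\T[P]\rho(0).
\label{unit}
\end{equation}

We also need a rough bound with phonon insertions. Let $\hat n$ be the total phonon number. The operator $\hat V$ changes $\hat n$ by at most two and is bounded by a multiple of $\hat n+1$. Hence $|\langle[\hat V,(\hat n+1)^{2p}]\rangle|\le2c_p\langle(\hat n+1)^{2p}\rangle$ for some constant $c_p$, and Gronwall's inequality gives
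\begin{equation}
\|(\hat n+1)^p\hat U(s,u)(\hat n+1)^{-p}\|\le e^{c_p|s-u|}.
\end{equation}
The $\hat X_a$ commute with $\hat n$, and $\rho_E$ has all moments. This justifies the commutators and derivatives below. It also gives
\begin{equation}
\|\av{\phi_xP}_\lambda\|_1,\ \|\av{\phi_x\phi_zP}_\lambda\|_1\le M\|P\|,
\label{rough}
\end{equation}
with a finite $M$ independent of $x$, $z$, $\lambda$ and $P$.

We now use Gaudin's form of Wick's theorem~\cite{gaudin}. After a displacement and a Bogoliubov transformation, $\rho_E$ is a product of thermal states. For one of these modes $\hat c$, with occupation $n$, the relation $(n+1)\hat c\rho_E=n\rho_E\hat c$ implies
\begin{equation}
\langle\hat Y_1\hat c\hat Y_2\rangle=n\langle[\hat c,\hat Y_1]\hat Y_2\rangle+(n+1)\langle\hat Y_1[\hat c,\hat Y_2]\rangle
\end{equation}
in the initial state. The adjoint relation holds for $\hat c^\dagger$. Since $\hat\xi_x$ is linear in these modes, it is contracted in turn with every other phonon factor, with weight $C_{xy}$. For a propagator we use
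\begin{equation}
[\hat c,\hat U(s,s')]=-i\lambda\int_{s'}^sdu\,\hat U(s,u)[\hat c,\hat V(u)]\hat U(u,s').
\end{equation}
Define $(\mathsf Af)_x=-2i\int dy\,C_{xy}X_yf_y$. Pairing with an arbitrary system observable, we obtain
\begin{align}
\av{\phi_xP}&=m_x\av P+\lambda\av{(\mathsf A\phi)_xP},\\
\av{\phi_x\phi_zP}&=m_x\av{\phi_zP}+C_{xz}\av P+\lambda\av{(\mathsf A\phi)_x\phi_zP}.
\end{align}

The contour has two branches, so Eq.~(\ref{const}) gives $\int|dy|\,w_y|C_{xy}|\le\epsilon/2$. Each application of $\mathsf A$ thus costs a factor $\epsilon$. By Eq.~(\ref{rough}), the remainder after $n$ iterations is at most $M\epsilon^n\|P\|$, which tends to zero. Summing both series and setting $z=x$ yields
\begin{equation}
\av{B_xP}=\sum_{n\ge1}\lambda^n\av{\beta_n(x)P},\qquad
\beta_n(x)=\sum_{p=0}^n(\mathsf A^pm)_x(\mathsf A^{n-p}m)_x+(\mathsf A^nC)_{xx}.
\end{equation}
After multiplication by $X_x$ and integration, the $n+1$ terms of the sum over $p$ give the same chain. Therefore $-i\int dx\,X_x\beta_n(x)=(n+1)\Phi_{n+1}$.

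In Eq.~(\ref{Phi}), bound the last bracket by $m^2+\sigma^2/n$ and integrate along the chain. This gives
\begin{equation}
\|\Phi_n\|\le2wt\,\epsilon^{n-1}(m^2+\sigma^2/n)\le\tfrac12\Gamma t\,\epsilon^{n-2}.
\label{Phin}
\end{equation}
Hence $\Phi_\lambda=\sum_n\lambda^n\Phi_n$ is differentiable in norm, and
\begin{equation}
\partial_\lambda\av P_\lambda=-i\int dx\,\av{X_xB_xP}_\lambda=\av{P\,\partial_\lambda\Phi_\lambda}_\lambda .
\end{equation}
It follows that $\av{Pe^{-\Phi_\lambda}}_\lambda$ does not depend on $\lambda$. Comparing $\lambda=0$ with $\lambda=1$ and replacing $P$ by $Pe^\Phi$, we find
\begin{equation}
z_t(P):=\T[Pe^{\Phi(t)}]\rho(0)=\av P_1,\qquad\|z_t(P)\|_1\le\|P\| .
\label{z}
\end{equation}
The case $P=1$ is the formula of Theorem~\ref{t1}. In a continuum limit each $\Phi_n$ converges in norm and Eq.~(\ref{Phin}) dominates the sum, so Eq.~(\ref{z}) persists.

Omitting a part $\delta\Phi$ of the exponent replaces $\rho(t)$ by $z_t(e^{-\delta\Phi})$. By Eq.~(\ref{z}), the change is at most $e^{\|\delta\Phi\|}-1$. Taking $\delta\Phi=\sum_{n>N}\Phi_n$ completes the proof of Theorem~\ref{t1}. For Eq.~(\ref{pulse}), take $\delta\Phi$ to be the sum of all chains. Since $|m_{x_1}m_{x_n}|\le(m_{x_1}^2+m_{x_n}^2)/2$, the $n$th chain has norm at most $2\mathcal E\epsilon^{n-1}$, and the bound follows.

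\section{Derivation of the convergent master equation}
\label{app:B}

Differentiating $\Phi_n(v)$ places one of its $n$ points at time $v$. The sum over the index and branch of that point gives $2w$. Bound the two mean values by $m^2$, or one line of the ring by $\sigma^2$. What remains is a chain through the fixed point, which we integrate from its ends inward. Thus
\begin{equation}
\|\dot\Phi_n(v)\|\le2w(nm^2+\sigma^2)\epsilon^{n-1}\le\tfrac n2J\epsilon^{n-1}.
\label{d1}
\end{equation}
Let $\|\cdot\|_\nu$ be the norm in which a monomial with earliest time $u$ has the extra weight $e^{\nu(v-u)}$. The time differences along a chain add up to at least $v-u$, so likewise
\begin{equation}
\|\dot\Phi'_n(v)\|_\nu\le\tfrac n2J\epsilon_\nu^{n-1}.
\label{d2}
\end{equation}
In $\Phi_n-\Phi_n'$ at least one line spans more than $\ell$. There are $n-1$ choices for it in a chain. There are $n$ in a ring, where we bound a different line by $\sigma^2$. Hence
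\begin{equation}
\|\dot\Phi_n-\dot\Phi'_n\|\le2wn[(n-1)m^2+\sigma^2]\epsilon_{\rm tail}\epsilon^{n-2}\le\tfrac{n^2}2J\epsilon_{\rm tail}\epsilon^{n-2}.
\label{d3}
\end{equation}
We will use $\sum_{n\ge2}\frac n23^{2-n}=\frac{15}8$ and $\sum_{n\ge2}\frac{n^2}23^{2-n}=\frac{21}4$.

Let $P$ be a monomial with all times in $[r,s]$, and split it at time $v$ as $P=P_{>v}P_{\le v}$. Insert $e^{\Phi(s)}=e^{\Phi(r)}+\int_r^s\dot\Phi(v)e^{\Phi(v)}dv$ into Eq.~(\ref{z}). Later factors act last, so
\begin{equation}
z_s(P)=\T[P]z_r(1)+\int_r^sdv\,\T[P_{>v}]\,z_v\big(P_{\le v}\dot\Phi(v)\big).
\label{hier}
\end{equation}
This identity is algebraic and holds for any exponent and any initial operator.

The key step is to bound the whole history by the present state. It is in the spirit of the theory of small delays~\cite{driver} and of the fixed-point relation between memory kernels and generators~\cite{nestmann}.

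\medskip
\noindent\emph{Lemma.} For $0\le s\le t$, let $f_s(P)$ be linear in $P$, with $\|f_s(P)\|_1/\|P\|$ bounded. Suppose that for all monomials with times in $[r,s]$,
\begin{equation}
f_s(P)=\T[P]f_r(1)+\int_r^sdv\,\T[P_{>v}]\Big\{f_v\big(P_{\le v}\dot\Psi(v)\big)+\zeta_v(P_{\le v})\Big\},
\label{lem}
\end{equation}
where $\|\dot\Psi(v)\|_\nu\le h\le\nu/4$ and $\|\zeta_v(P)\|_1\le h'\|P\|$. Then
\begin{equation}
\|\partial_sf_s(1)|_{s=t}\|_1\le2h\|f_t(1)\|_1+2h'.
\label{lemres}
\end{equation}
If $h'=0$ and $f_t(1)=0$, then $f$ vanishes identically.

\medskip
\noindent\emph{Proof.} Put $W(r,s)=e^{\nu(s-r)+\nu(t-s)/2}\ge1$. Let $Y<\infty$ be the supremum of $\|f_s(P)\|_1/[\|P\|W(r,s)]$ over $0\le r\le s\le t$ and all monomials with times in $[r,s]$, including $P=1$. Set $Z=hY+h'$.

A term of $\dot\Psi(v)$ with earliest time $u$, multiplied by $P_{\le v}$, has its times in $[\min(r,u),v]$. Moreover $W(\min(r,u),v)\le W(r,v)e^{\nu(v-u)}$. The integrand of Eq.~(\ref{lem}) is therefore at most $\|P\|ZW(r,v)$, and
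\begin{equation}
\frac{\|f_s(P)\|_1}{\|P\|}\le\|f_r(1)\|_1+\frac{2Z}\nu\,[W(r,s)-W(r,r)].
\end{equation}
For $P=1$ the integrand is at most $ZW(v,v)$. Integrating it from $r$ to $t$ gives
\begin{equation}
\|f_r(1)\|_1\le\|f_t(1)\|_1+\frac{2Z}\nu W(r,r).
\end{equation}
Adding the two bounds yields $Y\le\|f_t(1)\|_1+2Z/\nu$. Since $2h/\nu\le1/2$, we obtain $Z\le2h\|f_t(1)\|_1+2h'$. The derivative in Eq.~(\ref{lemres}) is the integrand for $P=1$ at $v=t$, so it is at most $Z$. If $h'=0$ and $f_t(1)=0$, then $Z=0$ and hence $Y=0$. \qed
\medskip

We apply the lemma twice. First let $\lambda$ be complex with $|\lambda|\le1/\eta$, and put $\Psi=\sum_n\lambda^n\Phi_n'$ and $\Lambda(t;\lambda)=\T[e^{\Psi(t)}]$. Since $|\lambda|\epsilon_\nu\le1/3$, Eq.~(\ref{d2}) gives
\begin{equation}
\|\dot\Psi\|_\nu\le h:=2J\epsilon_\nu/\eta^2\le2\nu/9<\nu/4 .
\end{equation}
For any operator $\varrho$, the family $f_s(P)=\T[Pe^{\Psi(s)}]\varrho$ obeys Eq.~(\ref{lem}) with $\zeta=0$. By the lemma, $\Lambda(t;\lambda)$ is injective, hence invertible in finite dimension, and $\|\dot\Lambda\Lambda^{-1}\|\le2h$.

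Thus $\dot\Lambda\Lambda^{-1}$ is analytic on the disc $|\lambda|\le1/\eta$. By Eq.~(\ref{rec}) its Taylor coefficients are the $\mathcal G_n$. Cauchy's estimate gives $\|\mathcal G_n\|\le2h\eta^n=4J\epsilon_\nu\eta^{n-2}$. Because $\eta<1$, the series converges at $\lambda=1$.

Now set $\lambda=1$, fix $t$, and choose $\varrho=\Lambda(t;1)^{-1}\rho(t)$. The difference $f_s(P)=z_s(P)-\T[Pe^{\Phi'(s)}]\varrho$ has $f_t(1)=0$. It obeys Eq.~(\ref{lem}) with $\Psi=\Phi'$ and
\begin{equation}
\zeta_v(P)=z_v\big(P[\dot\Phi(v)-\dot\Phi'(v)]\big).
\end{equation}
Equations (\ref{z}) and (\ref{d3}) allow $h'=\frac{21}4J\epsilon_{\rm tail}$. The lemma then gives
\begin{equation}
\Big\|\dot\rho(t)-\sum_{n\ge2}\mathcal G_n(t)\rho(t)\Big\|_1\le2h'\le11J\epsilon_{\rm tail}.
\end{equation}
Adding the geometric bound on the terms with $n>N$ proves Theorem~\ref{t2}.

For linear coupling to a centered Gaussian bath, Eq.~(\ref{z}) holds with the Feynman--Vernon exponent $\Phi=-\frac12\iint dx\,dy\,C_{xy}X_xX_y$~\cite{feynman}. Then
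\begin{equation}
\|\dot\Phi\|\le\Gamma_G=4\sup_s\sum_{ab}w_aw_b\int_{u<s}du\,|C_{ab}(s,u)|,
\end{equation}
which is the interaction rate of Ref.~\cite{agerskov}. Choose $\ell=1/\nu=1/(4e\Gamma_G)$, so that $h=e\Gamma_G=\nu/4$ is admissible. Markov's inequality allows $h'=\Gamma_G\,p!\,(\tau_G/\ell)^p$. The two applications of the lemma at $\lambda=1$ give Eq.~(\ref{gauss}) for the generator $\dot\Lambda\Lambda^{-1}$. For exponential decay, $\|\dot\Phi\|_\nu\le\nu/4$ holds at weak coupling without a cutoff, so $h'=0$.

\section{Derivation of the Lindblad equation}
\label{app:C}

By Eq.~(\ref{hier}), $\dot\rho(t)=z_t(\dot\Phi(t))$. For $\epsilon\le1/3$, Eqs.~(\ref{z}) and (\ref{d1}) give
\begin{equation}
\|\dot\rho\|_1\le\|\dot\Phi\|\le2\Gamma,\qquad\sum_{n\ge3}\|\dot\Phi_n\|\le3\epsilon\Gamma .
\end{equation}
The second-order term is $\dot\Phi_2(t)=\int_0^t\varphi(t,u)\,du$, where
\begin{equation}
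\varphi(s,u)=-\sum_{ab}\big(X_{(a,s,+)}-X_{(a,s,-)}\big)\big(K_{ab}(s,u)X_{(b,u,+)}-K_{ab}(s,u)^*X_{(b,u,-)}\big).
\end{equation}
We have $\|\varphi\|\le\kappa$. The function $\kappa$ is symmetric, and $\int\kappa(s,u)\,du\le\Gamma$ by Eqs.~(\ref{K}) and (\ref{const}).

Put $\mathcal W=\T[\varphi]$. Expanding it and using $K_{ab}(s,u)^*=K_{ba}(u,s)$ shows that the generator in Eq.~(\ref{lind}) is
\begin{equation}
\mathcal L(t)=\frac1\Delta\int_{I_t}du\int_u^tds\,\mathcal W(s,u),\qquad\|\mathcal L\|\le\Gamma .
\end{equation}
Equation~(\ref{hier}) on $[u,t]$, together with $\|\rho(t)-\rho(u)\|_1\le2\Gamma(t-u)$, gives
\begin{equation}
\|z_t(\varphi(t,u))-\mathcal W(t,u)\rho(t)\|_1\le4\Gamma(t-u)\kappa(t,u).
\label{move}
\end{equation}

Let $\theta(r)=\max(0,1-r/\Delta)$ and $\mathcal R(t)=\int_0^t\theta(t-u)\mathcal W(t,u)\,du$. Split the integral for $\dot\Phi_2$ with the weights $1-\theta$ and $\theta$. The first part contributes at most $\Gamma\chi$. In the second we use Eq.~(\ref{move}) and $r\theta(r)\le\Delta/4$. The result is
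\begin{equation}
\|\dot\rho-\mathcal R\rho\|_1\le\Gamma(3\epsilon+\chi+\Gamma\Delta).
\end{equation}

Following the idea of Ref.~\cite{nathan}, we remove the difference between $\mathcal R$ and $\mathcal L$ by a transformation close to the identity. Define
\begin{equation}
\mathcal M(t)=\int_0^tdu\,\theta(t-u)\int_u^tds\,\mathcal W(s,u).
\end{equation}
Then $\mathcal M(0)=0$, $\|\mathcal M\|\le\Gamma\Delta/2$ and $\dot{\mathcal M}=\mathcal R-\mathcal L$. The operator $\tilde\rho=\rho-\mathcal M\rho$ satisfies
\begin{equation}
\dot{\tilde\rho}-\mathcal L\tilde\rho=(\dot\rho-\mathcal R\rho)+\mathcal L\mathcal M\rho-\mathcal M\dot\rho .
\end{equation}
The right side is Hermitian and traceless, with trace norm at most $\Gamma(3\epsilon+\chi+\frac52\Gamma\Delta)$.

The propagator of $\mathcal L$ contracts the trace norm, so Duhamel's formula bounds $\|\tilde\rho-\rho_L\|_1$ by $t$ times this quantity. Under the decay hypothesis of Theorem~\ref{t3}, the factor is $At_r$ instead. Adding $\|\rho-\tilde\rho\|_1\le\Gamma\Delta/2$ proves Eq.~(\ref{lindbound}). The second bound follows from $\chi\le\tau/\Delta$.

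\end{document}
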